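# Coverability and Termination with One Counter and Disequality Tests are in AC¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disequality test forbids one counter value at one state. For one-dimensional vector addition systems with states (1-VASS) with binary updates and such tests, Almagor, Cohen, Pérez, Shirmohammadi, and Worrell (2020) decided coverability and boundedness in polynomial time. Parallel algorithms have been known only in the absence of tests. We show that both problems are in AC¹, which matches the best known bound without tests. We prove the same bound for termination and repeated coverability, for which we know of no earlier polynomial-time algorithm. A dichotomy follows: with guards drawn from any fixed semilinear family, coverability and repeated coverability are either both in AC¹ or both NP-hard.

## I. Introduction

**Counters and tests.** A 1-VASS is a finite automaton with one non-negative counter, whose updates are written in binary. The cost of deciding whether it can reach a given state depends on the tests it may perform. The problem is NP-complete with equality tests [7] and PSPACE-complete with inequality tests [6]. Disequality tests "$x\neq c$" are a third natural kind. They arise in model checking flat Freeze LTL [5, 10], and they express the else-branch of a comparison with a constant [4].

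Disequality tests destroy monotonicity, and a shortest witness can be exponentially long. Nevertheless, Almagor et al. [2] showed that coverability and boundedness remain in P. For automata without tests, they gave an NC² algorithm. Shakiba, Sinclair-Banks, and Zetzsche [11] lowered the test-free bound to AC¹, and an AC¹ bound has since been obtained for one-dimensional continuous VASS [1].

**Are disequality tests inherently sequential?** The algorithm of [2] grows a set of configurations in polynomially many rounds, each depending on the previous one. To our knowledge, it has remained open whether the problem is in NC or is P-complete.

Less is known about infinite runs. Lechner et al. [10] decide repeated reachability, in a more general model, by a translation to Presburger arithmetic. One can also look for a repeated configuration using the reachability algorithm of Chistikov et al. [4]. However, reachability of a configuration is NP-hard even without tests.

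**Our contributions.** We place coverability, boundedness, repeated coverability, and termination for 1-VASS with disequality tests in AC¹. In particular, none of them is P-complete unless P = AC¹. We then show that the tractability border found in [11] for a single test at the end of a run persists when tests may occur anywhere.

**Key ingredients.** We build on the approach of [11]. There, density of the target allows an exponentially large set of counter values to be replaced by a small summary. Moreover, a constant number of excluded target values is handled by computing modulo small primes, before calling an AC¹ algorithm for acyclic 1-VASS. We carry both ideas from the last position of a run to all its positions.

First, a run of polynomial length passes all its tests modulo some small prime, as in classical fingerprinting [9]. This lets us compute, in parallel, the largest values that short runs reach in the relevant residue classes.

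Second, a long arithmetic progression of counter values is robust, because a short path is blocked for few of its members. Our main lemma shows that such a progression can follow an arbitrarily long run from above, along a path of polynomial length. This is why the largest values suffice.

The decomposition into *chains* is due to Almagor et al. [2], whose analysis also singles out polynomially many configurations near the top of each chain. As in [4], we define chains through short cycles rather than simple ones. Our proofs do not use the algorithms of [2] or [4].

## II. Preliminaries

A *1-VASS with disequality tests* is a triple $\mathcal V=(Q,T,F)$ of finite sets: states $Q$, transitions $T\subseteq Q\times\mathbb Z\times Q$, and forbidden configurations $F\subseteq Q\times\mathbb N$. Numbers are encoded in binary. A configuration $(q,x)\in Q\times\mathbb N$ is *valid* if it is not in $F$. Configurations with the same state are compared by their counter values.

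A path $\pi$ has length $|\pi|$ and positions $0,\dots,|\pi|$. Its *effect* $\mathrm{eff}(\pi)$ is the sum of its weights. It is *enabled at* $x$ if the counter, started at $x$, stays non-negative. It is *valid from* $x$ if, in addition, every configuration visited is valid. The resulting sequence of configurations is a *run*.

Each of the following problems receives $\mathcal V$ and a valid *source* configuration.

- **Coverability.** Given $(t,y)$, is some $(t,x)$ with $x\ge y$ reachable?
- **Boundedness.** Are only finitely many configurations reachable?
- **Repeated coverability.** Given a transition $\theta$, does some infinite run use $\theta$ infinitely often?
- **Termination.** Are all runs finite?

We assume that each state has at most one forbidden value. This is achieved by splitting states into sequences joined by transitions of weight 0. We use two elementary facts throughout.

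**(F1)** A path $\pi$ enabled at $x$ is enabled at every $x'\ge x$. It is valid from all but at most $|\pi|+1$ of these values.

**(F2)** Rotate a simple cycle so that it starts where a prefix of least effect ends. If the cycle has positive effect, the result is enabled at 0. If it has effect $-D<0$, no prefix of the result has effect below $-D$.

We use logspace-uniform AC¹, for decision problems and for functions. It contains NL and is closed under composition [12]. Iterated addition and division of binary numbers take logarithmic space [8]. The following value is read off the coverability tables computed in [11, Section VII].

**Theorem II.1** ([11]). *Given an acyclic 1-VASS without tests, a configuration $c$, and a state $q$, one can compute in AC¹ the largest $x$ such that $(q,x)$ is reachable from $c$, or report that there is none.*

## III. Main results

**Theorem III.1.** *Coverability and boundedness for 1-VASS with disequality tests are in AC¹.*

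**Theorem III.2.** *Repeated coverability and termination for 1-VASS with disequality tests are in AC¹.*

By a product with a Büchi automaton, model checking any fixed LTL formula over the states is also in AC¹.

*Example III.3.* Let $k\ge2$. State $p$ has a self-loop of weight $1$ and forbids $2^k$. State $q$ has a self-loop of weight $2$ and forbids $3$. A transition of weight $2-2^k$ leads from $p$ to $q$. The source $(p,0)$ is unbounded, but every witness is exponentially long. It must also leave $p$ with value $2^k-2$, since the largest value $2^k-1$ leads to a dead end.

If $q$ forbids $4$ as well, the system terminates despite its positive cycles. Adding a transition of weight $0$ from $q$ to $p$ then creates infinite runs. These are bounded, and all their periods are exponentially long.

For the dichotomy, fix a semilinear set $S\subseteq\mathbb Z^d\times\mathbb N$ and write $S[\mathbf t]=\{x:(\mathbf t,x)\in S\}$. In an *$S$-guarded 1-VASS*, some states $q$ carry a binary vector $\mathbf t_q$, and the counter must lie in $S[\mathbf t_q]$ at those states. Following [11], $S$ is *uniformly quasi-upward closed* if there are $\kappa\ge1$ and $m\ge0$ such that every $S[\mathbf t]$ can be made closed under adding $\kappa$ by inserting at most $m$ points. This property is decidable [11].

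**Theorem III.4.** *Let $S$ be semilinear.*

1. *If $S$ is uniformly quasi-upward closed, then coverability and repeated coverability for $S$-guarded 1-VASS are in AC¹.*
2. *Otherwise, both problems are NP-hard.*

## IV. General techniques

Fix an integer $N\ge10$ with $N>|Q|$, polynomially bounded in the input size. Put
$$\lambda=N^7,\qquad H=N^{12},\qquad K=N^{18},\qquad L=N^{22}.$$
We make no attempt to optimize the exponents.

### A. Rising states and chains

**Lemma IV.1.** *One can compute in AC¹ a set of* rising *states, and a closed path $\gamma_p$ at each rising state $p$, such that:*

- **(R1)** *$\gamma_p$ is enabled at $0$, has length less than $N$, and has effect $W_p>0$;*
- **(R2)** *every closed path that avoids the rising states has effect at most $0$.*

*Proof.* Declare $p$ rising if some closed path at $p$ of length at most $|Q|$ is enabled at 0 and has positive effect. A closed path of positive effect decomposes into simple cycles, one of which is positive. By (F2), that cycle contains a rising state. This gives (R2).

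For each $p$, unfold the automaton to depth $|Q|$ and ignore the tests. Theorem II.1 gives the largest value $v_i(q)$ reachable at $q$ from $(p,0)$ in exactly $i$ steps. The state $p$ is rising if and only if some $v_i(p)$ is positive. We recover $\gamma_p$ backwards in logarithmic space, each time choosing the first transition $(q',w,q)$ with $v_{i-1}(q')+w=v_i(q)$. ∎

From here on, we use only (R1) and (R2).

A valid configuration $(p,x)$ is *rising* if $p$ is. Its *class* is the pair $(p,\,x\bmod W_p)$. Let $X_p$ be the set of values in $\mathbb N$ from which $\gamma_p$ is not valid. By (F1), $|X_p|\le N$.

A rising configuration $(p,x)$ is an *escape* if $x+W_p\mathbb N$ does not meet $X_p$. Then $\gamma_p$ can be repeated forever, and all higher configurations of the class are escapes too. Otherwise, the *top* of $(p,x)$ is the least element of $X_p$ in $x+W_p\mathbb N$. A *chain* is the set of all rising configurations with a given state and top. The following properties are immediate.

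- A chain is an interval of its class. From each member, all higher members are reachable by repeating $\gamma_p$.
- Each state has at most $N$ chains. In particular, its non-escapes lie in at most $N$ classes.

The $K$ highest members of a chain, or all members if there are fewer, are its *anchors*. If the chain has at least $K$ members, its anchors form a *platform*. There are at most $N^2K$ anchors. Given the cycles $\gamma_p$, they can be listed in logarithmic space.

A non-empty path is *low* if no rising state occurs at an inner position, that is, at a position other than the first and the last. A *loop* of a low path is a non-empty infix between two inner positions with the same state. By (R2), deleting a loop keeps the path enabled and does not decrease its effect. Deleting loops as long as possible gives a *reduct*, of length at most $N$.

### B. Sampling the short runs

**Lemma IV.2.** *Given a valid configuration $c$, one can compute in AC¹ a set $Y(c)$ of rising configurations reachable from $c$ with the following property. If $Y(c)$ contains no escape, then for every class it contains the $NK$ highest members reachable from $c$ within $L$ steps, or all such members if there are fewer.*

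*Proof.* Let $c=(s,x_0)$. Consider a rising state $p$ and write $W=W_p$. For a path $\pi$ from $s$ with weights $w_1,\dots,w_k$, where $k\le L$, put
$$\mathrm{rem}(\pi)=(x_0\bmod W)+\sum_{i=1}^k (w_i\bmod W),$$
with remainders taken in $[0,W-1]$. This number lies in $[0,(L+1)W)$ and is congruent modulo $W$ to the final counter value.

For a prime $\ell$, build an acyclic 1-VASS without tests that simulates $\mathcal V$ from $c$. Its states $(q,i,\alpha,\beta)$ record the state of $\mathcal V$, the number $i\le L$ of steps taken, the counter modulo $\ell$, and $\mathrm{rem}$ modulo $\ell$. Delete a state if $q$ has a forbidden value congruent to $\alpha$ modulo $\ell$. Every run of this automaton projects to a run of $\mathcal V$.

For each state $(p,i,\alpha,\beta)$, compute the largest reachable value $v$ by Theorem II.1, and put $(p,v)$ into $Y(c)$. Do this in parallel for all rising $p$ and all primes up to a polynomial bound determined below.

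Suppose that $Y(c)$ contains no escape. Let $(p,y)$ be one of the configurations that it should contain, reached along $\pi$. Let $Z$ be the set of numbers in $[0,(L+1)W)$ that are congruent modulo $W$ to an element of $X_p$. Then $|Z|\le(L+1)N$. Choose a prime $\ell$ that divides none of the following non-zero integers:

1. $x-f$, where $(q,x)$ occurs on the run and $f$ is forbidden at $q$;
2. $\mathrm{rem}(\pi)-z$, for $z\in Z\setminus\{\mathrm{rem}(\pi)\}$;
3. $y'-y$, where $(p,y')$ is a higher member of the class that is reachable within $L$ steps.

These are polynomially many integers of polynomial bit length. They have polynomially many prime divisors in total, so $\ell$ can be chosen below a fixed polynomial in the input size.

By (1), the run lifts to the automaton for $\ell$. Let $v\ge y$ be the largest value at its final state, attained along $\pi'$. Since $(p,v)\in Y(c)$ is not an escape, we have $\mathrm{rem}(\pi')\in Z$. Also $\mathrm{rem}(\pi')\equiv\mathrm{rem}(\pi)\pmod\ell$, so (2) forces $\mathrm{rem}(\pi')=\mathrm{rem}(\pi)$. Hence $v\equiv y\pmod W$. Finally, $v\equiv y\pmod \ell$, so (3) forces $v=y$. ∎

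The *anchor graph* has the source and the anchors as its nodes. It has an edge from $c$ to an anchor $a$ if some $d\in Y(c)$ lies in the chain of $a$ and satisfies $d\le a$. This graph is computable in AC¹, and every edge is witnessed by a run.

## V. Following a run from above

Throughout this section, $E$ is a set of nodes that is closed under the edges of the anchor graph. We assume that no $Y(c)$ with $c\in E$ contains an escape.

A configuration is *seen* if it is reachable from $E$ within $L$ steps. It is *secured* if it belongs to $E$, or if it is rising and $E$ contains a platform of its class whose members all lie at or above it.

**Lemma V.1.**

1. *No escape is seen or secured.*
2. *If $d$ is rising and seen, then every member of its chain at or above $d$ is secured.*
3. *A rising configuration $d$ is secured if its class contains a seen $d'\ge d$ whose chain has at least $K$ members at or above $d'$.*

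*Proof.* Suppose an escape is reachable from $c\in E$ within $L$ steps. The highest such member of its class is also an escape, and Lemma IV.2 puts it in $Y(c)$, a contradiction. Members of $E$ are seen, and no platform lies at or above an escape in its class. This proves (1).

Let $d$ be rising and reachable from $c\in E$ within $L$ steps. We claim that one of the following holds:

- (a) $E$ contains all anchors of the chain of $d$ that lie at or above $d$;
- (b) $E$ contains a platform of the class of $d$ that lies strictly above $d$.

If $d\in Y(c)$, then (a) holds. Otherwise $Y(c)$ contains $NK$ higher members of the class. Some $K$ of them share a chain, and the lowest of these lies at or below all anchors of that chain. This gives (b).

For (2), let $e\ge d$ be in the chain of $d$. In case (a), either $e$ is an anchor and belongs to $E$, or the chain has a platform above $e$, which belongs to $E$. In case (b), the platform lies either in the chain of $d$ or in a higher chain. So it contains $e$ or lies above $e$.

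For (3), apply the claim to $d'$. Both cases give a platform in $E$ at or above $d'$. ∎

Next we shorten low paths while preserving a residue. Some occurrences of transitions may be *designated*, and these must be kept. Designated transitions are needed only in Section VII.

**Lemma V.2.** *Let $\sigma$ be a low path from $q$ to a rising state $p$ that is enabled at $x$ and has at most $N^2$ designated transitions. Let $\Lambda=bW_p$ with $1\le b\le2N^2$. Suppose that at least $N^9$ configurations $(q,x')$ with $x'\ge x$ are reachable from $E$ within $L-\lambda$ steps.*

*Then there is a path $\sigma'$ from $q$ to $p$ of length at most $\lambda$ that is enabled at $x$, contains the designated transitions in order, and satisfies $\mathrm{eff}(\sigma')-\mathrm{eff}(\sigma)\in\Lambda\mathbb N$.*

*Proof.* Consider the paths obtained from $\sigma$ by repeatedly deleting loops that contain no designated transition. Let $\sigma'$ be a shortest one whose effect is congruent to $\mathrm{eff}(\sigma)$ modulo $\Lambda$. Only the length bound needs proof.

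Suppose $|\sigma'|>\lambda$, and put $r=2N^3$. Since $\lambda\ge(N^2+1)rN$, there are $rN$ consecutive inner positions with no designated transition between them. Every block of $N$ such positions contains a loop, so we obtain disjoint loops $\delta_1,\dots,\delta_r$.

The sums $\mathrm{eff}(\delta_1)+\dots+\mathrm{eff}(\delta_j)$ for $0\le j\le r$ are pairwise incongruent modulo $\Lambda$. Otherwise, deleting some of the loops would contradict minimality. As $r+1>bN$, these sums meet at least $N+1$ residues modulo $W_p$.

Replace the parts of $\sigma'$ before and after the $rN$ positions by reducts, and delete $\delta_1,\dots,\delta_j$. For suitable values of $j$, this gives $N+1$ paths from $q$ to $p$. They are enabled at $x$, have length at most $rN+2N\le\lambda$, and have pairwise incongruent effects modulo $W_p$.

Since $(N+1)(\lambda+1)<N^9$, fact (F1) shows that all these paths are valid from one of the given values $x'$. Thus $N+1$ classes at $p$ contain seen configurations. One of these configurations is an escape, contradicting Lemma V.1(1). ∎

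There are two ways of being secured. The next two lemmas show how to advance along a run from each.

**Lemma V.3.** *If a run leads from $c\in E$ along a low path to a rising configuration $d$, then $d$ is secured.*

*Proof.* We may assume that no inner configuration repeats. By (R2), the values at each state then strictly decrease along the inner positions. If the run has length at most $L$, apply Lemma V.1(2).

Otherwise, let $p$ be the state of $d$. Some state $q$ occurs at least $N^{21}/2$ times among positions $1,\dots,L-\lambda$. Take a reduct of the path that remains after the last of these occurrences. It is valid from all but $N+1$ of their values, and it leads from them to seen configurations. These lie in at most $N$ classes. Hence at least $2NK$ of the values at $q$ are congruent modulo $W_p$.

Apply Lemma V.2, with $b=1$, to the path that remains after the least of these congruent values. The resulting path is valid from all but $\lambda+1$ of them. We obtain at least $NK$ seen configurations in the class of $d$, all at or above $d$. Some $K$ of them share a chain, so Lemma V.1(3) applies. ∎

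**Lemma V.4 (Main lemma).** *Let $c_0,\dots,c_m$ be a run between rising configurations, with at most $N^2$ designated transitions. Let $p_0$ be the state of $c_0$ and put $W=W_{p_0}$. Suppose that $E$ contains a platform*
$$\{(p_0,\,z+iW):0\le i<K\}$$
*in the class of $c_0$ and at or above $c_0$, and that none of $c_1,\dots,c_m$ is secured.*

*Then $c_m$ is not an escape. Moreover, there are an index $u\le K/5$ and a path $\tau$ from $p_0$ of length at most $H$ with the following properties. The path contains the designated transitions in order and is enabled at $z+uW$. From that value, it ends in the state of $c_m$ with a counter at least that of $c_m$.*

*Proof.* The designated transitions cut the run into at most $N^2+1$ *sections*. We construct times $0=t_0<t_1<\cdots$, ending at $m$, together with paths $\tau_j$ and indices $u_j$. Writing $c_{t_j}=(q,x)$, we maintain three properties.

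- **(I1)** $c_{t_j}$ is rising and is not an escape. For $j\ge1$, the time $t_j$ is the last visit to this chain within its section.
- **(I2)** $\tau_j$ leads from $p_0$ to $q$, contains the designated transitions preceding $t_j$ in order, and has length at most $2\lambda j$.
- **(I3)** $u_j\le2NHj$, the path $\tau_j$ is enabled at $z+u_jW$, and $z+u_jW+\mathrm{eff}(\tau_j)\in x+W\mathbb N$.

There are at most $N(N-1)$ chains, so (I1) implies $j<N^4$. Consequently $|\tau_j|+2\lambda<H$ and $u_j\le K/5$. The lemma therefore follows once $t_j=m$.

For $j=0$, take the empty path and $u_0=0$. Now suppose $t_j<m$. Let $\sigma$ be the low path from time $t_j$ to the next rising configuration $c_{t'}=(p,y)$. Put $W'=W_p$ and write
$$g=\mathrm{lcm}(W,W')=aW=bW'.$$

*Step 1: crossing the low path.* There are at least $4K/5$ indices $i$ with $u_j\le i<K$, and $\tau_j$ is valid from $z+iW$ for all but $H$ of them. So Lemma V.2 applies to $\sigma$. Use $\Lambda=g$ if $b\le2N^2$, and $\Lambda=W'$ otherwise.

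Let $\sigma'$ be the result, and put $\pi=\tau_j\sigma'$ and $y_i=z+iW+\mathrm{eff}(\pi)$. For $i\ge u_j$, the difference $y_i-y$ is a sum of non-negative multiples of $W$ and $\Lambda$. Call an index $i\in[u_j,K)$ *good* if $\pi$ is valid from $z+iW$. All but $H$ of these indices are good, and each good index gives a seen configuration $(p,y_i)$.

*Step 2: meeting the class of the run.* Some $N+1$ consecutive indices are good. Their configurations lie in at most $N$ classes, so $W'$ divides $hW$ for some $1\le h\le N$. Hence $a\le N$.

Call $i$ *aligned* if $y_i\equiv y\pmod{W'}$. Since $W'$ divides $\Lambda$, the aligned indices form exactly one residue class modulo $a$. So there is a good aligned index
$$i^*<u_j+N(H+1)\le u_j+2NH.$$
The configuration $(p,y_{i^*})$ is seen and lies at or above $(p,y)$ in the same class. Thus $(p,y)$ is not an escape.

*Step 3: the case $b>2N^2$ does not occur.* At least $K/(2N)+N$ indices are good and aligned. Hence at least $K/(2N^2)+1$ of their configurations share a chain. Their values are at least $g=bW'$ apart. If $b>2N^2$, the lowest of them therefore has more than $K$ members of the chain above it. Lemma V.1(3) would then secure $c_{t'}$, contrary to our assumption.

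So $b\le2N^2$ and $\Lambda=g$. In particular, $W$ divides every difference $y_i-y$.

*Step 4: skipping the chain.* Let $t_{j+1}\ge t'$ be the last visit to the chain of $(p,y)$ within the section of $t'$. Write $c_{t_{j+1}}=(p,y')$. If $y_{i^*}\le y'$, then $y\le y_{i^*}\le y'$ places $(p,y_{i^*})$ in this chain, and Lemma V.1(2) secures $c_{t_{j+1}}$. Hence $y_{i^*}>y'$.

Since $W'$ divides $y'-y$, we can choose $0\le k<b$ with $kW'\equiv y'-y\pmod g$. Put
$$\tau_{j+1}=\pi\gamma_p^k,\qquad u_{j+1}=i^*.$$
This path is enabled at $z+i^*W$, and it is longer than $\tau_j$ by at most $\lambda+2N^3\le2\lambda$. Its final value $y_{i^*}+kW'$ exceeds $y'$ by
$$(y_{i^*}-y)+\bigl(kW'-(y'-y)\bigr),$$
which is a positive multiple of $W$. No designated transition lies between $t'$ and $t_{j+1}$. Thus (I1)–(I3) hold for $j+1$. ∎

## VI. Boundedness and coverability

**Lemma VI.1.** *The source is unbounded if and only if it can reach an escape.*

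*Proof.* An escape is unbounded. Conversely, let $M$ bound the absolute values of the weights. Let $x^*$ bound the source value and all elements of the sets $X_p$. Take a run to a value above $x^*+NM$.

Consider the last rising configuration on this run, or the source if there is none. The rest of the run is empty or follows a low path. Comparing with a reduct shows that its effect is at most $NM$. So the configuration has value above $x^*$. It is therefore not the source, and it is an escape. ∎

*Proof of Theorem III.1.* Compute the anchor graph and the set $E$ of nodes reachable in it from the source. Report "unbounded" if $Y(c)$ contains an escape for some $c\in E$, and "bounded" otherwise. This takes a constant number of AC¹ stages. The answer "unbounded" is always correct, since every configuration found is reachable.

Suppose the answer is "bounded", so that Section V applies. Assume for contradiction that a run $c_0,\dots,c_m$ leads from the source to an escape. The source is secured, and $c_m$ is not. Let $c_t$ be the last secured configuration.

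If $c_t\in E$, then Lemma V.3 secures the next rising configuration, a contradiction. So $c_t$ lies at or below a platform of its class contained in $E$. Lemma V.4, applied to $c_t,\dots,c_m$, shows that $c_m$ is not an escape, again a contradiction. By Lemma VI.1, the source is bounded.

Coverability of $(t,y)$ reduces to unboundedness, as in [2]. Add a fresh state $t'$ with transitions $(t,-y,t')$ and $(t',1,t')$. Delete every state that has no path to $t'$, and reject if the source is deleted. If $(t,y)$ is coverable, the source is now unbounded. Conversely, from a sufficiently high configuration, a simple path to $t'$ is valid. ∎

## VII. Infinite runs

An infinite run uses some transition infinitely often. So for Theorem III.2 it suffices to decide repeated coverability. Fix $\theta=(q,w,q')$. Delete all states that have no path to $q$, and reject if $q'$ or the source is deleted. Then compute the rising states.

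A *$\theta$-cycle* is a run that uses $\theta$ and returns to its initial configuration. A configuration is *live* if it is reachable from the source and has an infinite run that uses $\theta$ infinitely often.

### A. Two preliminary tests

**Cycles without rising states.** We first accept if some reachable $\theta$-cycle avoids the rising states. This is possible only if $q$ and $q'$ are not rising.

In the subgraph of non-rising states, let $\mathrm{dist}(v)$ be the largest effect of a path from $q$ to $v$. By (R2), it is attained by a simple path whenever a path exists. We compute it by applying Theorem II.1 to an unfolding, with a large initial counter. Call a transition $(v,w',v')$ of this subgraph *tight* if $\mathrm{dist}(v)+w'=\mathrm{dist}(v')$ and both values are finite. A closed path at $q$ in the subgraph has effect zero exactly when all its transitions are tight.

If $\theta$ is tight, add to $\mathcal V$ a disjoint copy of the tight subgraph, with its tests. Let a transition of weight $w$ lead from $q$ to the copy of $q'$. The desired $\theta$-cycle exists if and only if the copy of $q$ can be reached. Theorem III.1 decides this.

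**Unbounded sources.** Suppose the first test fails and the source is unbounded. We accept if the strongly connected component of $q$ contains a rising state, and reject otherwise.

In the first case, there is a closed path through $\theta$ of positive effect. Arbitrarily high values at $q$ are reachable, and from a high enough value this path can be repeated forever.

In the second case, consider a run that uses $\theta$ infinitely often. By (R2), the counter values at these uses do not increase, so they eventually stabilize. This gives a $\theta$-cycle that the first test would have found.

From now on, the source is bounded and every reachable $\theta$-cycle contains a rising configuration.

### B. The algorithm

Let $\mathcal V'$ consist of two copies of $\mathcal V$, numbered 0 and 1, and one extra transition. The extra transition has weight $w$ and leads from $q$ in copy 0 to $q'$ in copy 1. Use the same rising states and cycles in both copies. Take $N\ge10$ with $N>2|Q|$. Then (R1) and (R2) hold for $\mathcal V'$, and both copies have the same anchors.

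Let $c$ be the source or an anchor, and let $a$ be an anchor. Write $c\Rightarrow a$ if the anchor graph of $\mathcal V'$ has a path from $c$ in copy 0 to $a$ in copy 1. We accept if and only if a $\Rightarrow$-cycle is $\Rightarrow$-reachable from the source. This is an AC¹ computation. It is sound, because $c\Rightarrow a$ gives a run from $c$ to $a$ that uses $\theta$.

For completeness, say that a set $A$ of nodes *secures* $c$ if $c\in A$, or if $A$ contains a platform of the class of $c$ at or above $c$.

**Lemma VII.1.** *Let $A$ be a set of nodes, all reachable from the source in $\mathcal V$. If $A$ secures a live configuration, then so does the set of its $\Rightarrow$-successors.*

If the source is live, this lemma gives arbitrarily long $\Rightarrow$-paths from the source, and hence a reachable cycle. So it completes the proof of Theorem III.2.

### C. Proof of Lemma VII.1

Place $A$ in copy 0, and let $E$ be its closure under the edges of the anchor graph of $\mathcal V'$. The source is bounded, so Section V applies. We must show that some live configuration in copy 1 is secured. Assume that none is.

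Let $c$ be the live configuration secured by $A$. Only finitely many configurations are reachable, so $c$ can reach a $\theta$-cycle $Z$ without repeated configurations. Let $Z$ start at a rising configuration $(p_1,x)$. Choose a run from $c$ to $(p_1,x)$ that uses $\theta$, and let it switch from copy 0 to copy 1. We call this run the *stem*.

All configurations on the stem and on $Z$ are live. So on the stem followed by any number of rounds of $Z$, the last secured configuration lies in copy 0. By Lemma V.3, it is not in $E$. It therefore lies at or below a platform $\{(p_0,z+iW):0\le i<K\}\subseteq E$, and Lemma V.4 applies from there.

We will find a seen configuration at $p_1$ in copy 1 that lies on a $\theta$-cycle. It is live, and it is secured by Lemma V.1(2). This will be the contradiction.

**Case 1: $Z$ repeats no state.** Apply Lemma V.4 up to the end of the stem, obtaining $\tau$ and $u$. Then $\tau$ followed by the path of $Z$ is enabled at $z+uW$ and has length at most $H+N$. By (F1), it is valid from some member of the platform. Since $Z$ has effect zero, the configuration reached after $\tau$ is as required.

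**Case 2: $Z$ repeats a state.** The two occurrences carry different values, so one of the two arcs between them has negative effect. Hence the transitions of $Z$ include those of a simple cycle $\delta$ with effect $-D<0$. Rotate $\delta$ as in (F2). If a path is enabled at $v$, then inserting $\delta^h$ at a visit to the initial state of $\delta$ gives a path enabled at $v+hD$.

Follow the stem by $N+1$ rounds of $Z$. In each round, designate the first transition, one occurrence of $\theta$, and one occurrence of each transition of $\delta$. This makes at most $(N+1)(|Q|+2)\le N^2$ designated transitions.

Lemma V.4 gives $u\le K/5$ and a path $\tau$, enabled at $z+uW$, with $|\tau|\le H$. Cut it before the first transition of each round other than the first:
$$\tau=\tau_0\tau_1\cdots\tau_N .$$
Each of $\tau_1,\dots,\tau_N$ is a closed path at $p_1$ in copy 1. Every $\tau_k$, including $\tau_0$, contains $\theta$ and all transitions of $\delta$. Put $d=\min(W,D)$.

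**Claim.** *Every simple cycle on the states of $\tau_1\cdots\tau_N$ has effect at most $Nd$.*

*Proof.* Let the cycle have effect $e>0$. Rotate it as in (F2), so that it starts at a state $v$ and is enabled at 0. The source is bounded, so repeating the cycle from any reachable configuration at $v$ is eventually blocked. By (F1), the reachable values at $v$ thus lie in at most $N$ residues modulo $e$.

It suffices to find $N+1$ reachable values at $v$ that form a progression with difference $d$. Two of them are then congruent modulo $e$, so $e\le Nd$.

Take a prefix of $\tau$ that includes $\tau_0$ and ends at $v$. If $d=W$, this prefix is valid from $N+1$ consecutive members of the platform, and we are done. If $d=D<W$, insert $\delta^h$ into $\tau_0$ for $h=0,\dots,N$. The resulting paths are enabled at $z+(u+N)W$ and have length at most $H+N^2$. By (F1), they are all valid from a common member of the platform. Their final values form the progression. ∎

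For $k\ge1$, remove one copy of each transition of $\delta$ from $\tau_k$. Every state still has equal in-degree and out-degree, so the remaining transitions split into at most $H$ simple cycles. The claim gives
$$\mathrm{eff}(\tau_k)\le HNd-D. \tag{1}$$

We now construct a path $\pi$ that ends with $N$ closed paths at $p_1$, each containing $\theta$ and having effect at most zero. If $\mathrm{eff}(\tau_k)\le0$ for all $k\ge1$, take $\pi=\tau$.

Otherwise, choose $k\ge1$ with $\mathrm{eff}(\tau_k)>0$ and put $h=\lceil\mathrm{eff}(\tau_k)/D\rceil$. By (1),
$$D<HNW,\qquad h\le HN,\qquad hD\le HNW.$$
Insert $\delta^h$ into $\tau_k$, obtaining a closed path $\tau^*$ with effect in $(-D,0]$. Take
$$\pi=\tau_0\cdots\tau_{k-1}(\tau^*)^N.$$
This path has length at most $2HN^3$. Raising the initial value by $hD+ND\le2HN^2W$ keeps it enabled.

In both cases, $\pi$ has length at most $2N^{15}$ and is enabled at $z+(u+2N^{14})W$. By (F1), it is valid from some member of the platform. The resulting run visits $p_1$ in copy 1 at $N+1$ seen configurations with non-increasing values, and it uses $\theta$ between consecutive visits.

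None of these configurations is an escape, so two of them share a chain. Repeating $\gamma_{p_1}$ leads from the later one back to the earlier one. This closes a $\theta$-cycle through a seen configuration, as required. ∎

## VIII. Semilinear guards

*Proof of Theorem III.4.* Suppose $S$ is uniformly quasi-upward closed, with constants $\kappa$ and $m$. The least superset of $S[\mathbf t]$ that is closed under adding $\kappa$ is $S[\mathbf t]+\kappa\mathbb N$. It contains at most $m$ additional points, which we call *holes*. Let $\mu_r(\mathbf t)$ be the least member of $S[\mathbf t]$ congruent to $r$ modulo $\kappa$, or $\infty$ if there is none. Then $x\in S[\mathbf t]$ if and only if $x\ge\mu_{x\bmod\kappa}(\mathbf t)$ and $x$ is not a hole.

The thresholds and the sorted list of holes are Presburger-definable functions of $\mathbf t$. Every fixed Presburger-definable function is computable in logarithmic space [3, Theorem 2.1].

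Track the counter modulo $\kappa$ in the states. At a guarded state $q$ with residue $r$, forbid the holes, then subtract $\mu_r(\mathbf t_q)$ and add it back. Delete the state if the threshold is $\infty$. The result is a 1-VASS with disequality tests. Applying Theorem III.1 or III.2 to each of the $\kappa$ copies of the target state or transition proves (1).

If $S$ is not uniformly quasi-upward closed, it is NP-hard to decide whether a 1-VASS without tests can reach a given state with a value in $S[\mathbf t]$. This is the dichotomy for VASS semantics in [11]. Connect that state, with weight 0, to a fresh state guarded by $\mathbf t$ that has a self-loop of weight 0. This proves (2) for both problems. ∎

## IX. Conclusion

Disequality tests do not raise the known parallel complexity of coverability in 1-VASS, and the same bound holds for properties of infinite runs. Our algorithms make a constant number of rounds of calls to Theorem II.1, with NL computations in between.

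The gap between NL and AC¹ remains. As noted in [11], a better upper bound for coverability would already improve the long-standing bound for shortest paths with binary weights. Our polynomials also have high degree. It would be interesting to find the true number of anchors needed per chain, and to obtain a practical sequential algorithm.
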